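\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\dom}{\mathsf{dom}}

\begin{document}

\title{Beyond Acyclic Overapproximations:\\ Deciding Existence with Pebble Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A conjunctive query that is hard to evaluate can be replaced by its
overapproximation: the most restrictive query of small width that returns all
of its answers. Such a query need not exist. Barcel\'o, Romero and Zeume asked
whether its existence is decidable for generalized hypertree width $k\geq 2$.
Using the existential cover game of Chen and Dalmau, we prove that it is, for
every $k$. We also show that the problem is NP-hard for each $k\geq2$, and that
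the case $k=1$, previously known to be decidable in doubly exponential time, is
decidable in polynomial time.
\end{abstract}

\section{Introduction}

\emph{Conjunctive queries} are the basic queries of relational databases.
Evaluating one amounts to deciding whether there is a homomorphism from a
structure describing the query to the database, and is
NP-complete~\cite{cm77}. The problem becomes tractable when the query is
acyclic~\cite{yan81}, and more generally when it has bounded hypertree
width~\cite{gls02} or bounded generalized hypertree width. Following Chen and
Dalmau~\cite{cd05}, we call the last measure \emph{coverwidth}.

A query outside these classes can be approximated by one inside them, in two
directions. \emph{Underapproximations} return only correct answers; they were
studied by Barcel\'o, Libkin and Romero~\cite{blr14}, and always exist. An
\emph{overapproximation} returns all correct answers, and as few others as the
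class allows. It may fail to exist. For example, a database containing a
directed triangle has directed walks of every length, and no single acyclic
query implied by the triangle says this much. The \emph{existence problem} asks
whether a given query has an overapproximation of coverwidth at most $k$.

The tool for studying this problem is the \emph{existential $k$-cover game},
which Chen and Dalmau~\cite{cd05} developed from the pebble games of Kolaitis
and Vardi~\cite{kv95}. Their key observation is that one game, solvable in
polynomial time, accounts for all structures of coverwidth at most $k$ at once.
The Duplicator wins on $\A,\B$ exactly when every such structure that maps to
$\A$ also maps to $\B$. Barcel\'o, Romero and Zeume~\cite{brz20} used this to
evaluate and to identify overapproximations in polynomial time. For the
existence problem they obtained results when $k=1$: a doubly exponential
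algorithm based on tree automata, and a polynomial one for Boolean queries over
binary relations. For $k\geq2$ they showed that existence is equivalent to a
bound, independent of $\B$, on the number of rounds the Spoiler needs. They left
its decidability open, and we know of no later progress.

In this paper we prove that the existence problem is decidable for every $k$.
The idea is to play the cover game between the unknown overapproximation and
itself. We may take the overapproximation to be a core. Since it has small
coverwidth, winning positions in this game extend to endomorphisms, and these
are automorphisms. It follows that two pieces of a decomposition that look the
same in the query have the same size, and so cannot be nested. This bounds the
height of the decomposition in terms of the query alone
(Theorem~\ref{thm:main}).

In more detail, we obtain a doubly exponential algorithm that decides existence
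and constructs the overapproximation, even when $k$ is part of the input
(Theorem~\ref{thm:decide}). It runs in exponential time when $k$ and the arity
are fixed. The same proof applies to treewidth (Theorem~\ref{thm:tw}). For
$k=1$ we give a polynomial-time test that allows arbitrary arities and free
variables (Theorem~\ref{thm:acyclic}).

The last section gives lower bounds. The existence problem is NP-hard for every
$k\geq2$ (Theorem~\ref{thm:hard}), so it is in polynomial time only for $k=1$,
unless $\mathrm{P}=\mathrm{NP}$. For every $k$, overapproximations of queries of
arity three can have exponential size (Theorem~\ref{thm:size}); this extends an
example of~\cite{brz20} for $k=1$. We do not determine the exact complexity of
the decision problem for $k\geq2$.

Cores have been combined with pebble games before, in order to characterize the
queries that local consistency evaluates correctly~\cite{dkv02,abd07,gs17}. Our
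height bound is similar in spirit to the work of Hernich~\cite{her12}, who
decides whether guarded dependencies have a finite universal model.

\paragraph{\bf Definitions.}
Signatures consist of relation symbols and constant symbols, and all structures
are finite. An element named by a constant symbol is a \emph{constant}; the other
elements are \emph{variables}. We assume that every variable occurs in a tuple.
For a tuple or a set $Z$ of elements, $\var(Z)$ is the set of variables in $Z$.
Homomorphisms preserve relations and constants, and $\A\to\B$ means that there
is one from $\A$ to $\B$. We identify a conjunctive query with the structure
that has a tuple for each atom and a constant for each free variable. Then
$\T\to\A$ holds exactly when, on every database, each answer to $\A$ is an
answer to $\T$~\cite{cm77}.

A structure is a \emph{core} if all its endomorphisms are automorphisms. Every
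structure retracts onto a core, and homomorphically equivalent structures have
isomorphic cores~\cite{hn92}. Two variables are \emph{adjacent} if they occur in
a common tuple; connectivity and components refer to this graph on the variables.
For a set $C$ of variables, $N(C)$ is the set of variables outside $C$ that are
adjacent to a member of $C$. Throughout, $m$ is the number of tuples of the query
$\A$, and $r$ is its maximum arity.

\section{Overapproximations}

We first recall coverwidth. As in~\cite{brz20}, constants are not counted.

\begin{definition}
A \emph{$k$-union} of $\A$ is a set $\var(e_1)\cup\dots\cup\var(e_j)$, where
$0\leq j\leq k$ and $e_1,\dots,e_j$ are tuples of $\A$. A \emph{$k$-set} is a
subset of a $k$-union.
\end{definition}

\begin{definition}
A \emph{$k$-decomposition} of $\T$ is a rooted tree whose nodes carry $k$-sets
of $\T$, called \emph{bags}, such that the variables of each tuple lie in a
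common bag, and the nodes whose bags contain a given variable are connected. We
say that $\T$ has \emph{coverwidth $\leq k$} if it has a $k$-decomposition.
\end{definition}

\begin{definition}
A \emph{$k$-overapproximation} of $\A$ is a structure $\T$ of coverwidth
$\leq k$ such that $\T\to\A$, and such that $\T'\to\T$ for every $\T'$ of
coverwidth $\leq k$ with $\T'\to\A$.
\end{definition}

In~\cite{brz20} an overapproximation is only required to be minimal under
containment of queries. The two definitions agree, because a conjunction of two
queries of coverwidth $\leq k$ again has coverwidth $\leq k$.

The core of a $k$-overapproximation is also a $k$-overapproximation. To see
this, intersect the bags with the core and apply the retraction to the tuples
that cover them.

We will use the following standard normal form; compare~\cite{gls02}.

\begin{proposition}\label{prop:normal}
If $\T$ has coverwidth $\leq k$, it has a $k$-decomposition of the following
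kind, which we call \emph{normal}. The root has an empty bag, and its children
are the components of $\T$. Every node other than the root is a connected set
$C$ of variables, whose bag $\beta(C)$ meets $C$ and satisfies
$N(C)\subseteq\beta(C)\subseteq C\cup N(C)$. The children of $C$ are the
components of $C\setminus\beta(C)$.
\end{proposition}

\begin{proof}
Start with any $k$-decomposition. For a connected set $C$, the nodes whose bags
meet $C$ form a subtree. Let $u(C)$ be its top node, and let $\beta(C)$ be the
intersection of the bag of $u(C)$ with $C\cup N(C)$. Generate the new nodes as
in the statement.

We show $N(C)\subseteq\beta(C)$ from the top down. For the components of $\T$
it is trivial. If $C'$ is a child of $C$, then $u(C')$ lies below $u(C)$. Each
$s\in N(C')$ belongs to $\beta(C)$, and hence to the bag of $u(C)$. It also
shares a bag with a member of $C'$, at or below $u(C')$. So $s$ is in the bag of
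$u(C')$.

The variables of a tuple lie in $\beta(C)$ for the deepest node $C$ that the
tuple meets. A variable $t$ lies in $\beta(C)\cap C$ for exactly one node $C$.
Any other node $C'$ with $t$ in its bag has $t\in N(C')$, so $t$ is also in the
bag of the parent of $C'$. Thus the nodes with $t$ in their bags are connected.
\qed
\end{proof}

Our candidate overapproximations are built from copies of $k$-unions.

\begin{definition}\label{def:unfold}
Let each node $w$ of a finite rooted tree be labelled by a $k$-union $X_w$ of
$\A$. The \emph{unfolding} of the tree is the following structure. It has the
constants of $\A$. For each node $w$ and each $a\in X_w$ it has a variable
$\lambda_w(a)$, which equals $\lambda_v(a)$ if $w$ has a parent $v$ with
$a\in X_v$, and is new otherwise. Let $\lambda_w$ fix the constants. The tuples
are the $\lambda_w(e)$, where $e$ is a tuple of $\A$ with
$\var(e)\subseteq X_w$.

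We write $\U_c$ for the unfolding of the tree whose root is labelled
$\emptyset$, and in which each node of depth less than $c$ has one child for
each $k$-union.
\end{definition}

Every unfolding maps to $\A$, and the sets $\lambda_w(X_w)$ form a
$k$-decomposition of it.

\begin{proposition}\label{prop:height}
If $\T\to\A$, and $\T$ has a $k$-decomposition of height at most $c$ with empty
root bag, then $\T\to\U_c$.
\end{proposition}

\begin{proof}
Let $f:\T\to\A$. For the bag $\beta$ of each non-root node, choose a $k$-union
containing $\var(f(\beta))$. The choices along the path to a node $u$ determine
a node $w(u)$ of the tree defining $\U_c$. Send a variable $t$ in the bag of $u$
to $\lambda_{w(u)}(f(t))$. Neighbouring nodes whose bags contain $t$ give the
same value, so this map is well defined. It preserves tuples, since the
variables of each tuple lie in a bag.
\qed
\end{proof}

\section{Pebble Games}

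We use the cover game in the form given by the compact strategies
of~\cite{cd05}. Maps defined on variables are always understood to be extended
to the constants.

\begin{definition}
A \emph{position} on $\A,\B$ is a map $p$ from a $k$-set of $\A$ to $\B$ whose
extension to the constants is well defined, and which preserves every tuple $e$
with $\var(e)\subseteq\dom(p)$. A \emph{strategy} is a non-empty set $H$ of
positions such that, for every $p\in H$ and every $k$-set $Y$, some $p'\in H$
has domain $Y$ and agrees with $p$ on $\dom(p)\cap Y$. A position is
\emph{winning} if it belongs to a strategy. We write $\A\to_k\B$ if there is a
strategy.
\end{definition}

The winning positions themselves form a strategy. Restrictions of winning
positions are winning, and so are restrictions of homomorphisms to $k$-sets.

The algorithm of~\cite{cd05} solves the game as follows. Let $H_0$ contain all
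positions whose domains are $k$-unions. Let $H_{j+1}$ contain those $p\in H_j$
such that, for every $k$-union $Y$, some $p'\in H_j$ has domain $Y$ and agrees
with $p$ on $\dom(p)\cap Y$. This sequence stabilizes, and the winning positions
are the restrictions of the members of its limit. A member of $H_0$ is
determined by the images of at most $k$ tuples, so the computation takes time
$(\|\A\|+\|\B\|)^{O(k)}$.

We need two basic properties of the game. The second is the forward direction
of the main theorem of~\cite{cd05}, with a prescribed starting position. We
write $p[X]$ for $\var(p(X))$.

\begin{proposition}\label{prop:compose}
Let $H$ be a strategy on $\A,\B$ and let $H'$ be a strategy on $\B,\D$. For each
$p\in H$, the set $p[\dom(p)]$ is a $k$-set of $\B$. The maps $q\circ p$ with
$p\in H$, $q\in H'$ and $\dom(q)=p[\dom(p)]$ form a strategy on $\A,\D$.
\end{proposition}

\begin{proof}
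The position $p$ extends to a $k$-union, and the extension sends the covering
tuples to tuples of $\B$. This proves the first claim. Given $q\circ p$ and a
$k$-set $Y$, choose $p'\in H$ with domain $Y$ agreeing with $p$, and then
$q'\in H'$ with domain $p'[Y]$ agreeing with $q$. The position $q'\circ p'$
agrees with $q\circ p$.
\qed
\end{proof}

In particular, winning positions can be composed. We use this without further
mention.

\begin{proposition}\label{prop:extend}
Fix a $k$-decomposition of $\T$ and a strategy $H$ on $\T,\B$. Every $p\in H$
whose domain lies in a bag extends to a homomorphism $\T\to\B$ whose restriction
to each bag is in $H$.
\end{proposition}

\begin{proof}
Extend $p$ within $H$ to that bag. Moving outward through the tree, choose for
each further bag a member of $H$ that agrees with the one chosen for the
preceding bag. The nodes containing a variable are connected, so the union of
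these positions is a map. It preserves all tuples.
\qed
\end{proof}

The link between the game and overapproximations is due to Barcel\'o, Romero and
Zeume. We include its short proof.

\begin{theorem}[\cite{brz20}]\label{thm:brz}
A structure $\T$ of coverwidth $\leq k$ is a $k$-overapproximation of $\A$ if
and only if $\T\to\A$ and $\A\to_k\T$.
\end{theorem}

\begin{proof}
Suppose $\A\to_k\T$. If $\T'\to\A$ and $\T'$ has coverwidth $\leq k$, then
$\T'\to_k\T$, and so $\T'\to\T$ by Proposition~\ref{prop:extend}.

Conversely, let $\T$ be a $k$-overapproximation. For every $c$ there is a
homomorphism $g:\U_c\to\T$. By induction on $j$, we have
$g\circ\lambda_w\in H_j$ for all nodes $w$ of depth at most $c-j$. Hence no
$H_j$ is empty, and $\A\to_k\T$.
\qed
\end{proof}

The next lemma is the basis of our results. An overapproximation can be much
larger than the query, but every repetition in it comes from a symmetry.

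\begin{lemma}\label{lem:sym}
Let the core $\T$ be a $k$-overapproximation of $\A$, and let $f:\T\to\A$ be any
homomorphism. Fix a $k$-decomposition of $\T$, and let $S$ and $S'$ each be a
subset of some bag.
\begin{enumerate}
\item The map $f$ sends $S$ injectively to variables, and $(f|_S)^{-1}$ is
winning on $\A,\T$.
\item If $f(S)=f(S')$, then some automorphism $\sigma$ of $\T$ satisfies
$\sigma(S)=S'$ and $f(\sigma(t))=f(t)$ for all $t\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:brz} we have $\A\to_k\T$. Compose the restrictions of $f$
with the winning positions on $\A,\T$. This gives a strategy on $\T,\T$. By
Proposition~\ref{prop:extend}, there is an endomorphism $g$ of $\T$ that has the
form $q_\beta\circ f$ on each bag $\beta$, with $q_\beta$ winning on $\A,\T$.

Since $\T$ is a core, $g$ is an automorphism. It is therefore injective and
sends variables to variables, so the same is true of $f$ on $\beta$. The
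position $g^{-1}\circ q_\beta$ is winning and is the inverse of $f|_\beta$.
Restricting it proves (1).

For (2), the position $(f|_{S'})^{-1}\circ f|_S$ is winning on $\T,\T$. It
extends to an endomorphism by Proposition~\ref{prop:extend}, and this is again
an automorphism.
\qed
\end{proof}

Let $c_k(\A)$ be the number of pairs $(Z,a)$ such that $a\notin Z$ and
$Z\cup\{a\}$ is a $k$-set of $\A$. There are at most $(m+1)^k$ $k$-unions, each
of size at most $kr$, so
\[
c_k(\A)\leq kr\,2^{kr}(m+1)^k .
\]

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $c=c_k(\A)$. The following are equivalent.
\begin{itemize}
\item $\A$ has a $k$-overapproximation.
\item $\A\to_k\U_c$.
\item $\U_c$ is a $k$-overapproximation of $\A$.
\end{itemize}
\end{theorem}

\begin{proof}
The second condition implies the third by Theorem~\ref{thm:brz}, and the third
implies the first. Assume the first. Let $\T$ be a $k$-overapproximation that is
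a core, let $f:\T\to\A$, and fix a normal $k$-decomposition of $\T$.

For each non-root node $C$, choose $t_C\in\beta(C)\cap C$, and assign to $C$ the
pair
\[
\bigl(f(N(C)),\,f(t_C)\bigr).
\]
The set $N(C)\cup\{t_C\}$ lies in $\beta(C)$. By Lemma~\ref{lem:sym}(1), the
pair is one of those counted by $c$.

Suppose that $C$ and $C'$ are assigned the same pair. By
Lemma~\ref{lem:sym}(2), some automorphism $\sigma$ maps $N(C)$ onto $N(C')$ and
$t_C$ to $t_{C'}$. Now $C$ is the component of $\T-N(C)$ containing $t_C$, and
$C'$ is the component of $\T-N(C')$ containing $t_{C'}$. Hence $\sigma(C)=C'$,
and $|C|=|C'|$.

Along a path from the root, the nodes strictly decrease in size. They are
therefore assigned distinct pairs, and the decomposition has height at most $c$.
Proposition~\ref{prop:height} gives $\T\to\U_c$. Together with $\A\to_k\T$, this
yields $\A\to_k\U_c$.
\qed
\end{proof}

\section{Algorithms}

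Theorem~\ref{thm:main} reduces the existence problem to a single game on an
explicit pair of structures.

\begin{theorem}\label{thm:decide}
Given $\A$ and $k$, one can decide in doubly exponential time whether $\A$ has a
$k$-overapproximation, and construct one if it does. If $k$ and the arity are
fixed, exponential time suffices.
\end{theorem}

\begin{proof}
We may assume $k\leq m$. Construct $\U_c$ for $c=c_k(\A)$ and solve the game on
$\A,\U_c$. If the Duplicator wins, output $\U_c$. The tree defining $\U_c$ has
at most $(c+1)(m+1)^{kc}$ nodes, and the game takes time
$(\|\A\|+\|\U_c\|)^{O(k)}$. The number $c$ is at most exponential in the input
size, and it is $O(m^k)$ for fixed $k$ and $r$.
\qed
\end{proof}

Overapproximations of treewidth at most $k$ are defined in the same way, using
bags of at most $k+1$ variables.

\begin{theorem}\label{thm:tw}
For each $k\geq1$, one can decide in exponential time whether a query of
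arbitrary arity has an overapproximation of treewidth at most $k$, and construct
one if it does.
\end{theorem}

\begin{proof}
In Sections 2 and 3, let both ``$k$-union'' and ``$k$-set'' mean a set of at
most $k+1$ variables, and allow variables that occur in no tuple. Covering
tuples were used only to show that images and copies of $k$-sets are $k$-sets,
and to count positions and pairs. The former is now immediate. For fixed $k$,
the numbers of positions and of pairs are polynomial, whatever the arity. So
$\U_c$ has exponential size. Variables in no tuple can be deleted from the
output.
\qed
\end{proof}

For $k=1$ we can avoid constructing $\U_c$, and read the answer from the game
of $\A$ against itself. In the following definitions, $k=1$ and ``winning''
refers to the game on $\A,\A$.

\begin{definition}
A $1$-set $X$ is \emph{final} if every winning position $p$ with domain $X$
sends $X$ injectively to variables and has a winning inverse. Let $\M$ be the
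family of inclusion-maximal final sets, and let $\M_S$ consist of the members of
$\M$ that contain $S$.
\end{definition}

\begin{definition}
Two sets $X,X'\in\M_S$ are \emph{$S$-linked} if $X\cap X'\neq S$, or if some
winning position maps $X$ onto $X'$ and fixes $S$ pointwise. The
\emph{$S$-classes} are the classes of the equivalence relation on $\M_S$
generated by this relation.

A \emph{step} is a pair $(X,X')$ of members of $\M$ that lie in different
$(X\cap X')$-classes. The \emph{step graph} has the steps as vertices, and has
an arc from $(X,X')$ to $(X',X'')$ whenever $X'\cap X''\not\subseteq X$.
\end{definition}

Informally, a step forces a new bag in any overapproximation, and an arc joins
two steps that do not turn back. We prove the following in the appendix, where
we also show that all members of $\M$ are $1$-unions.

\begin{theorem}\label{thm:steps}
$\A$ has a $1$-overapproximation if and only if its step graph has no directed
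cycle.
\end{theorem}

\begin{theorem}\label{thm:acyclic}
Whether a conjunctive query has a $1$-overapproximation is decidable in
polynomial time.
\end{theorem}

\begin{proof}
Compute the winning positions on $\A,\A$ whose domains are $1$-unions. If $X$ is
a $1$-union and $p$ is such a position on $X$, then $p[X]$ is a $1$-union. So
this list determines which $1$-unions are final, and hence determines $\M$. It
also determines the $S$-classes for each of the at most $(m+1)^2$ sets
$S=X\cap X'$. Build the step graph and test it for a directed cycle.
\qed
\end{proof}

\section{Lower Bounds}

We first show that Theorem~\ref{thm:acyclic} is unlikely to extend to larger
$k$. A query is \emph{self-join-free} if each of its relations has exactly one
tuple.

\begin{proposition}\label{prop:sjf}
Let $k\geq2$. A self-join-free query $\A$ without constants has a
$k$-overapproximation if and only if it has coverwidth $\leq k$.
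\end{proposition}

\begin{proof}
A query of coverwidth $\leq k$ is its own $k$-overapproximation. For the
converse, let $\T$ be a $k$-overapproximation that is a core, and fix a normal
$k$-decomposition of it. Since $\A$ is self-join-free, there is only one
homomorphism $f:\T\to\A$. In particular, $f\circ\sigma=f$ for every automorphism
$\sigma$ of $\T$.

We show, from the leaves up, that $f$ is injective on $C\cup N(C)$ for each
non-root node $C$, and finally on all of $\T$. Consider a node with bag $\beta$
and children $C_1,\dots,C_n$. The set in question is
$\beta\cup C_1\cup\dots\cup C_n$. The map $f$ is injective on $\beta$ by
Lemma~\ref{lem:sym}, and on each $C_i\cup N(C_i)$ by induction. Suppose that it
is not injective on the whole set. We will find a child $C_i$ and an
automorphism $\sigma$ that fixes $N(C_i)$ pointwise, with $\sigma(C_i)\neq C_i$.

\emph{Case 1: $f(t)=f(t')$ for some $t\in C_i$ and $t'\in\beta$.}
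Lemma~\ref{lem:sym}(2) gives an automorphism $\sigma$ with $\sigma(t)=t'$. Put
$K=\sigma(C_i)$. Then $K\neq C_i$, and $f$ is injective on $K\cup N(K)$.

Let $s\in N(C_i)\subseteq\beta$. Choose a path $t=t_0,\dots,t_\ell$ in $C_i$
ending at a neighbour of $t_{\ell+1}=s$, and tuples $e_j$ containing $t_j$ and
$t_{j+1}$. By Lemma~\ref{lem:sym}(1), the position $f(t)\mapsto t'$,
$f(s)\mapsto s$ is winning on $\A,\T$. The sets $\var(f(e_j))\cup\{f(s)\}$ are
$k$-sets, because $k\geq2$. Moving to them in turn, we obtain winning positions
$q_0,\dots,q_\ell$, all of which send $f(s)$ to $s$.

We have $q_0(f(t_0))=\sigma(t_0)$. If $q_j(f(t_j))=\sigma(t_j)$, then the tuples
$q_j(f(e_j))$ and $\sigma(e_j)$ both meet $K$, and so both lie in $K\cup N(K)$.
They belong to the same relation, so they have the same image under $f$, and are
therefore equal. Thus $q_j(f(t_{j+1}))=\sigma(t_{j+1})$, and the next position
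keeps this value. For $j=\ell$ we get $s=q_\ell(f(s))=\sigma(s)$, as required.

\emph{Case 2: Case 1 does not apply.} Then $f(t)=f(t')$ for some $t\in C_i$ and
$t'\in C_j$ with $i\neq j$, and we may assume $|C_i|\geq|C_j|$. Take an
automorphism $\sigma$ with $\sigma(t)=t'$. The connected set $\sigma(C_i)$
contains $t'$. It avoids $\beta$, since its image $f(C_i)$ avoids $f(\beta)$.
Hence it is contained in $C_j$, and so equals $C_j$. Both $N(C_i)$ and
$\sigma(N(C_i))=N(C_j)$ lie in $\beta$, where $f$ is injective. So $\sigma$
fixes $N(C_i)$ pointwise.

In either case, $C_i$ and $\sigma(C_i)$ are distinct components of $\T-N(C_i)$.
The map that equals $\sigma$ on $C_i$ and is the identity elsewhere is then an
endomorphism whose image misses $C_i$. This is impossible in a core.

Thus $f$ is injective. As $\A\to_k\T$, no relation of $\T$ is empty. So $f$ is
an isomorphism, and $\A$ has coverwidth $\leq k$.
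\qed
\end{proof}

\begin{theorem}\label{thm:hard}
For each $k\geq2$, deciding whether a conjunctive query has a
$k$-overapproximation is NP-hard.
\end{theorem}

\begin{proof}
For each $k\geq2$, it is NP-hard to decide whether a hypergraph has generalized
hypertree width at most $k$~\cite{glpr21}. Turn each hyperedge into the only
tuple of a new relation, and apply Proposition~\ref{prop:sjf}.
\qed
\end{proof}

Finally, for fixed $k$ and fixed arity, the construction in
Theorem~\ref{thm:decide} cannot avoid exponential time.

\begin{theorem}\label{thm:size}
For all $k,d\geq1$ there is a query of arity three with $O(k^2d)$ tuples that
has a $k$-overapproximation, but none with fewer than $(2k)^d$ variables.
\end{theorem}

\begin{proof}
The query $\A$ has variables $z_0,\dots,z_d$ and further disjoint sets
$Y_1,\dots,Y_d$ of $2k$ variables each. For $1\leq i\leq d$, it has the
relations
\[
E_i=\{(z_{i-1},x,y): x,y\in Y_i,\ x\neq y\},\qquad
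F_i=\{(z_{i-1},z_i,x): x\in Y_i\}.
\]
The structure $\T$ is built on a tree of depth $d$, whose nodes are variables.
Each node $u$ of depth $i-1<d$ has its own set $Y_u$ of $2k$ further variables,
and has a child $u_y$ for each $y\in Y_u$. We put $(u,x,y)$ in $E_i$ and
$(u,u_y,x)$ in $F_i$, for all distinct $x,y\in Y_u$. Call $y$ the variable
\emph{omitted} by $u_y$.

Clearly $\T\to\A$. The sets $\{u\}\cup Y_u$ and
$\{u,u_y\}\cup(Y_u\setminus\{y\})$ are $k$-unions. Arranged along the tree, they
form a $k$-decomposition of $\T$.

Next we show $\A\to_k\T$. Let
$Z_i=\{z_i,\dots,z_d\}\cup Y_{i+1}\cup\dots\cup Y_d$. For $i\geq1$, a $k$-set
that meets $Z_i$ does not contain all of $Y_i$. Indeed, $k$ tuples covering
$Y_i$ must all come from $E_i$, and these avoid $Z_i$. Let $H$ consist of the
maps $p$ on $k$-sets $X$ for which there is a root-to-leaf path $u_0,\dots,u_d$
such that:
\begin{itemize}
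\item $p(z_i)=u_i$ whenever $z_i\in X$;
\item $p$ sends $X\cap Y_i$ injectively into $Y_{u_{i-1}}$, and, if $X$ meets
$Z_i$, avoids the variable omitted by $u_i$.
\end{itemize}
These maps are positions. Given $p\in H$ with domain $X$ and a $k$-set $X'$, let
$j$ be the largest index for which $X\cap X'$ meets $Z_j$, or $0$ if there is
none. Keep $u_0,\dots,u_j$ and the values on $X\cap X'$. For $1\leq i\leq j$ we
have $|X'\cap Y_i|<2k$, so the injection extends to $X'\cap Y_i$ while avoiding
the omitted variable. For $i=j+1,\dots,d$ in turn, first extend the injection to
$X'\cap Y_i$, and then choose $u_i$. If $X'$ meets $Z_i$, some variable of
$Y_{u_{i-1}}$ is unused, and we let $u_i$ omit it. Thus $H$ is a strategy, and
$\T$ is a $k$-overapproximation by Theorem~\ref{thm:brz}.

It remains to see that $\T$ is a core. An endomorphism $g$ fixes the root, by
the relation $E_1$. Suppose that $g(u)=v$ for nodes of depth $i-1<d$. The
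relation $E_i$ forces $g$ to map $Y_u$ bijectively onto $Y_v$, and then $F_i$
forces $g(u_y)=v_{g(y)}$. By induction on depth, $g$ is bijective. Every
$k$-overapproximation is homomorphically equivalent to $\T$, and so has at least
as many variables as $\T$.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{abd07}
A.~Atserias, A.~Bulatov, and V.~Dalmau.
\newblock On the power of $k$-consistency.
\newblock In {\em ICALP 2007}, 2007.

\bibitem{blr14}
P.~Barcel\'o, L.~Libkin, and M.~Romero.
\newblock Efficient approximations of conjunctive queries.
\newblock {\em SIAM Journal on Computing}, 43(3), 2014.

\bibitem{brz20}
P.~Barcel\'o, M.~Romero, and T.~Zeume.
\newblock A more general theory of static approximations for conjunctive queries.
\newblock {\em Theory of Computing Systems}, 64, 2020.
\newblock Preliminary version in {\em ICDT 2018}.

\bibitem{cm77}
A.~K. Chandra and P.~M. Merlin.
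\newblock Optimal implementation of conjunctive queries in relational data bases.
\newblock In {\em STOC 1977}, 1977.

\bibitem{cd05}
H.~Chen and V.~Dalmau.
\newblock Beyond hypertree width: Decomposition methods without decompositions.
\newblock In {\em CP 2005}, 2005.

\bibitem{dkv02}
V.~Dalmau, Ph.~G. Kolaitis, and M.~Y. Vardi.
\newblock Constraint satisfaction, bounded treewidth, and finite-variable logics.
\newblock In {\em CP 2002}, 2002.

\bibitem{glpr21}
G.~Gottlob, M.~Lanzinger, R.~Pichler, and I.~Razgon.
\newblock Complexity analysis of generalized and fractional hypertree decompositions.
\newblock {\em Journal of the ACM}, 68(5), 2021.

\bibitem{gls02}
G.~Gottlob, N.~Leone, and F.~Scarcello.
\newblock Hypertree decompositions and tractable queries.
\newblock {\em Journal of Computer and System Sciences}, 64(3):579--627, 2002.

\bibitem{gs17}
G.~Greco and F.~Scarcello.
\newblock The power of local consistency in conjunctive queries and constraint
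satisfaction problems.
\newblock {\em SIAM Journal on Computing}, 46(3), 2017.

\bibitem{hn92}
P.~Hell and J.~Ne\v{s}et\v{r}il.
\newblock The core of a graph.
\newblock {\em Discrete Mathematics}, 109, 1992.

\bibitem{her12}
A.~Hernich.
\newblock Computing universal models under guarded TGDs.
\newblock In {\em ICDT 2012}, 2012.

\bibitem{kv95}
Ph.~G. Kolaitis and M.~Y. Vardi.
\newblock On the expressive power of Datalog: tools and a case study.
\newblock {\em Journal of Computer and System Sciences}, 51(1):110--134, 1995.

\bibitem{yan81}
M.~Yannakakis.
\newblock Algorithms for acyclic database schemes.
\newblock In {\em VLDB 1981}, 1981.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:steps}}

Throughout, $k=1$, and ``winning'' refers to the game on $\A,\A$ unless other
structures are named. We begin with some properties of final sets.

\begin{lemma}\label{lem:final}
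\begin{enumerate}
\item Subsets of final sets are final, and so are their images under winning
positions.
\item If $S$ is final and $Y\supseteq S$ is a $1$-set, then some winning
position $p$ on $Y$ fixes $S$ pointwise and has $p[Y]$ final.
\item Every member of $\M$ is a $1$-union, and every winning position on a
member of $\M$ maps it bijectively onto a member of $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be final. A winning position on a subset of $X$ extends to $X$, and
the inverse of the extension restricts to the required inverse. If $p$ is
winning on $X$ and $q$ is winning on $p(X)$, then $q\circ p$ sends $X$
injectively to variables, and $q^{-1}=p\circ(q\circ p)^{-1}$ is winning.

(2) Preorder the winning positions on $Y$ by putting $p\leq p'$ if $p'=q\circ p$
for some winning $q$ on $p[Y]$. Choose $p_0$ maximal in this finite preorder.
For every winning $q$ on $p_0[Y]$ there is then a winning $q'$ with
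$q'\circ q\circ p_0=p_0$. So $q$ sends $p_0[Y]$ injectively to variables and has
the winning inverse $q'$. Thus $p_0[Y]$ is final. Since $S$ is final,
$(p_0|_S)^{-1}$ is winning. Extend it to a winning position $q$ on $p_0[Y]$, and
take $p=q\circ p_0$.

(3) Let $X\in\M$, and apply (2) to $X$ and a $1$-union $Y\supseteq X$. Then
$p[Y]$ is a final $1$-union containing $X$, so it equals $X$. Next, let $q$ be
winning on $X$, and let $X'\supseteq q(X)$ be final. The position $q^{-1}$
extends injectively to $X'$, and the image is a final set containing $X$. Hence
$|X'|=|X|$ and $X'=q(X)$.
\qed
\end{proof}

The empty set is final, so $\M$ is non-empty. We now prove the two directions of
the theorem.

\begin{proof}
$(\Rightarrow)$ Let $\T$ be a $1$-overapproximation that is a core, let
$f:\T\to\A$, and fix a $1$-decomposition of $\T$.

We first observe that $f(\beta)$ is final for every bag $\beta$. Let $p$ be
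winning on $f(\beta)$. By Proposition~\ref{prop:extend}, $p\circ f|_\beta$
extends to a homomorphism $f':\T\to\A$. Lemma~\ref{lem:sym}(1), applied to $f'$,
shows that $p$ sends $f(\beta)$ injectively to variables, and that
$p^{-1}=f\circ(f'|_\beta)^{-1}$ is winning.

Next, let $(X,X')$ be a step, and put $S=X\cap X'$. Let $g$ and $g'$ be winning
positions on $\A,\T$, with domains $X$ and $X'$, that agree on $S$. Since
$f\circ g$ and $f\circ g'$ are winning, $g$ and $g'$ send their domains
injectively to variables. Put $\hat S=g(S)$. The sets $g(X)\setminus\hat S$ and
$g'(X')\setminus\hat S$ are non-empty, and each lies within a tuple. We claim
that they lie in different components of $\T-\hat S$.

Suppose not. Take a path of bags $\beta_0,\dots,\beta_\ell$ with
$g(X)\subseteq\beta_0$ and $g'(X')\subseteq\beta_\ell$. All these bags contain
$\hat S$. Each $\beta_j\cap\beta_{j+1}$ contains $\hat S$ properly, since
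otherwise $\hat S$ would separate the two sets. Choose $W_j\in\M$ containing
$f(\beta_j)$. As $f$ is injective on bags, $W_j\cap W_{j+1}$ properly contains
$f(\hat S)$. By Lemma~\ref{lem:final}(3), $W_0=f(g(X))$ and
$W_\ell=f(g'(X'))$.

Put $p_0=(f\circ g)^{-1}$, and successively choose winning positions $p_{j+1}$
on $W_{j+1}$ agreeing with $p_j$. The sets $p_j(W_j)$ belong to $\M_S$, the
first of them is $X$, and consecutive ones intersect in more than $S$. Moreover,
$p_\ell\circ f\circ g'$ is a winning position that maps $X'$ onto
$p_\ell(W_\ell)$ and fixes $S$ pointwise. So $X$ and $X'$ are in the same
$S$-class. This contradiction proves the claim.

Now suppose that the step graph has a directed cycle. It yields an infinite
sequence $X_0,X_1,\dots$ in which consecutive pairs are steps, and in which the
sets $S_i=X_{i-1}\cap X_i$ satisfy $S_{i+1}\not\subseteq S_i$. Choose winning
positions $g_i$ on $\A,\T$, with domains $X_i$, such that consecutive ones
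agree. For $i\geq1$, let $C_i$ be the component of $\T-g_i(S_i)$ that contains
$g_i(X_i\setminus S_i)$.

By the claim, $C_{i+1}$ is disjoint from $g_i(X_i)$, and hence from $g_i(S_i)$.
It is connected, and it is adjacent to a vertex of
$g_i(S_{i+1}\setminus S_i)\subseteq C_i$. So $C_{i+1}\subseteq C_i$, and the
inclusion is strict because that vertex is not in $C_{i+1}$. This is impossible,
as $\T$ is finite.

\medskip
$(\Leftarrow)$ We build a labelled tree, starting from a root labelled by any
member of $\M$. Call $S\subseteq X_w$ \emph{new} at the node $w$ if $w$ is the
root or $S$ is not contained in the label of the parent of $w$. For each $S$
that is new at $w$, and each $S$-class not containing $X_w$, give $w$ a child
labelled by a member of that class.

The label of this child meets $X_w$ exactly in $S$, and forms a step with $X_w$.
A path from the root therefore traces a walk in the step graph. As that graph
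has no directed cycle, the tree is finite. Let $\T$ be its unfolding. By
Theorem~\ref{thm:brz}, it suffices to show $\A\to_1\T$.

Call a position on $\A,\T$ \emph{good} if it has the form $\lambda_w\circ p$,
where $p$ is winning and $p[\dom(p)]\subseteq X_w$. We claim that for every node
$w$, every $S\subseteq X_w$ and every $X\in\M_S$, some good position with domain
$X$ agrees with $\lambda_w$ on $S$.

We use downward induction on $|S|$. If $S$ is not new at $w$, we may replace $w$
by its parent without changing $\lambda_w|_S$. So assume that $S$ is new at $w$.
Let $\mathcal R$ be the set of those $X\in\M_S$ for which the claim holds. It
contains $X_w$ and the labels of the children created for $S$, so it meets every
$S$-class.

Let $X\in\mathcal R$, as witnessed by $\lambda_v\circ p$, and let $X'$ be
$S$-linked to $X$. We show that $X'\in\mathcal R$. If a winning position $q$
maps $X'$ onto $X$ and fixes $S$ pointwise, then $\lambda_v\circ p\circ q$ is a
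witness. Otherwise $S'=X\cap X'$ properly contains $S$. Extend $p|_{S'}$ to a
winning position $p'$ on $X'$. Then $p'(X')\in\M_{p(S')}$ and $|p(S')|>|S|$. By
induction, some good position $g$ on $p'(X')$ agrees with $\lambda_v$ on
$p(S')$, and $g\circ p'$ is a witness. Hence $\mathcal R=\M_S$, which proves the
claim.

Finally, we check that the good positions form a strategy. Let
$\lambda_w\circ p$ be good, and let $Y$ be a $1$-set. Choose a winning position
$p'$ on $Y$ that agrees with $p$, and put $S=p[\dom(p)\cap Y]$. This is a subset
of $X_w$, so it is final. By Lemma~\ref{lem:final}(2), some winning position $q$
on $p'[Y]$ fixes $S$ pointwise and has all the variables of its image inside
some $X\in\M_S$. By the claim, some good position $g$ on $X$ agrees with
$\lambda_w$ on $S$. Then $g\circ q\circ p'$ is a good position with domain $Y$
that agrees with $\lambda_w\circ p$.
\qed
\end{proof}

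\end{document}
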